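\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ut}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cut}{\operatorname{cut}}

\title[Flag manifolds and Aldous' phenomenon]{The smallest Laplace eigenvalue of flag manifolds and Aldous' spectral gap phenomenon}
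\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest non-zero Laplace eigenvalue of every invariant metric on the manifold of complete flags in $\R^n$, $\C^n$ or $\HH^n$.
Such a metric amounts to a weighted graph on $n$ vertices, and the eigenvalue is the spectral gap of that graph.
Formulas follow for all diagonal left-invariant metrics on $\SO(n)$ and $\Spin(n)$, and for all torus-invariant ones on $\SU(n)$.

The same argument applies to random walks.
We prove the Aldous-type conjecture of Alon and Puder on the unitary group for every weighted graph, together with its analogue for Kac's walk on $\SO(n)$ with arbitrary rates.
For hypergraphs on $n\neq4$ vertices, we reduce their conjecture to a conjecture of Caputo on the symmetric group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

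Write $\lambda_1(M,g)$ for the smallest positive eigenvalue of the Laplace--Beltrami operator of a closed connected Riemannian manifold.
When a compact group acts transitively by isometries, the Peter--Weyl theorem breaks this operator into finite blocks, one for each irreducible representation.
For a normal metric the blocks are scalar.
In general they are not, and finding $\lambda_1$ means comparing infinitely many matrices of unbounded size.

Lauret \cite{La19} made this comparison for all left-invariant metrics on $\SU(2)$ and $\SO(3)$.
His idea was to leave the blocks undiagonalized and to bound all of them from below at once, by Gershgorin's theorem.
The bound is exact in the smallest representations, so the others can be discarded.
Related results were later obtained for the homogeneous metrics on rank one symmetric spaces \cite{BLP22}, and for spinors and $1$-forms on homogeneous $3$-spheres \cite{KSch22,HL26}.
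All these families have a bounded number of parameters.
On flag manifolds, where the number of parameters grows quadratically with the rank, the results known to us concern special metrics, such as normal or K\"ahler ones (see \cite{MU80,PP15}).

The general case contains a hard problem.
Among the blocks of the Laplacian on $\Ut(n)/T$ one finds the generator of the interchange process on an arbitrary weighted graph (Remark~\ref{rem:contains}).
Aldous conjectured that this process has the same spectral gap as the random walk on the graph, and this was proved by Caputo, Liggett and Richthammer \cite{CLR10}.
Our subject is the problem of extending their theorem from the symmetric group $\Sn$ to the compact classical groups.
It has a Riemannian form, and a probabilistic form that Alon and Puder \cite{AP26} stated as a conjecture.

Let $\K$ be $\R$, $\C$ or $\HH$, and let $G$ be $\Ot(n)$, $\Ut(n)$ or $\Sp(n)$ accordingly.
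If $T$ is the subgroup of diagonal matrices, then $F_n(\K)=G/T$ is the manifold of complete flags in $\K^n$.
Its $G$-invariant metrics $g_c$ are parametrized by positive weights $c=(c_{ij})$ on the pairs $\{i,j\}\subset[n]:=\{1,\dots,n\}$; see Subsection~\ref{subsec:metrics} for the normalization.
The same weights define a graph Laplacian $L_c$, and we set
\[
\langle\varphi,L_c\varphi\rangle=\sum_{i<j}c_{ij}(\varphi_i-\varphi_j)^2,
\qquad
\lambda(c)=\min_{0\neq\varphi\perp\one}\frac{\langle\varphi,L_c\varphi\rangle}{|\varphi|^2},
\]
where $\varphi\in\R^n$ and $\one=(1,\dots,1)$.

\begin{theorem}\label{thm:flag}
For every $n\geq2$, every $\K\in\{\R,\C,\HH\}$ and all positive weights $c$,
\[
\lambda_1(F_n(\K),g_c)=\lambda(c).
\]
\end{theorem}

For $n=3$, which includes the Wallach spaces of dimensions $6$ and $12$, the eigenvalue is $\sigma_1-\sqrt{\sigma_1^2-3\sigma_2}$, where $\sigma_k$ is the $k$-th elementary symmetric function of the three weights.

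The proof follows Lauret's strategy.
Each summand of the Laplacian is replaced by a smaller operator that agrees with it in the lowest representation.
One part of the new operator comes from the Weyl group $\Sn$, and \cite{CLR10} controls it except on $\Sn$-invariant vectors.
The main new step, Proposition~\ref{prop:reduction}, deals with those vectors and their coupling to the rest.
It compresses any block, however large, to a quadratic form in $\binom n2$ variables in which only three numbers depend on the block.
Two inequalities between these numbers lead to a single matrix that serves for all blocks.
We estimate this matrix by a version of Gershgorin's theorem for the cone of positive semidefinite matrices.

Two ingredients are adapted from probability.
Lemma~\ref{lem:gram} combines Caputo's reduction of Kac's walk to three particles \cite{Ca08} with an eigenvalue computation of Carlen, Carvalho and Loss \cite{CCL03}.
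Lemma~\ref{lem:cone} is modelled on the variance decay in hidden parameter models used by Kim, Quattropani and Sau \cite{KQS25}.

\subsection{Application to left-invariant metrics}

Let $X_{ij}=E_{ij}-E_{ji}$, and let $\hat g_c$ be the left-invariant metric on $\SO(n)$ or $\Spin(n)$ with orthonormal basis $\{\sqrt{c_{ij}}\,X_{ij}\}_{i<j}$.
These are the diagonal metrics; the kinetic energies of $n$-dimensional rigid bodies are among them.
Put
\[
\cut(c)=\min_{\emptyset\neq S\subsetneq[n]}\ \sum_{i\in S,\,j\notin S}c_{ij}.
\]

\begin{theorem}\label{thm:SO}
For $n\geq3$ and all positive weights $c$,
\begin{align*}
\lambda_1(\SO(n),\hat g_c)&=\min\{\cut(c),\ 2\lambda(c)\},\\
\lambda_1(\Spin(n),\hat g_c)&=\min\Big\{\cut(c),\ 2\lambda(c),\ \tfrac14\textstyle\sum_{i<j}c_{ij}\Big\}.
\end{align*}
\end{theorem}

For $n=3$ one always has $\cut(c)\leq2\lambda(c)$, and the formulas become those of \cite[Thms.~1.1 and 1.2]{La19}.
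In higher rank the term $2\lambda(c)$ is needed, for instance when the weights concentrate on a long path.

Next, let $T_0$ be the diagonal torus of $\SU(n)$ and $Z\subset T_0$ a closed subgroup.
A metric on $\SU(n)/Z$ that is invariant under $\SU(n)$ on the left and $T_0$ on the right is given by weights $c$ on the root planes, normalized as for $F_n(\C)$, and by an inner product on the Lie algebra of $T_0/Z$.
The dual of the latter is a quadratic form $q$ on the lattice $\Lambda_Z\subset\Z^n/\Z\one$ of characters of $T_0$ that are trivial on $Z$.
Call the metric $g_{c,q}$.

\begin{theorem}\label{thm:SU}
The number $\lambda_1(\SU(n)/Z,g_{c,q})$ is the minimum of $\lambda(c)$ and of the numbers
\[
q(\mu)+\tfrac12\sum_{i<j}c_{ij}\,|\mu_i-\mu_j|,\qquad 0\neq\mu\in\Lambda_Z.
\]
\end{theorem}

For $n=2$ this covers the Berger spheres, and for $n=3$ and $Z$ a circle, the Aloff--Wallach spaces.

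\subsection{Application to random walks}

Let $\mathbf G$ be $\Ut(n)$ or $\SO(n)$.
For $B\subset[n]$, let $P_B$ average a function on $\mathbf G$ over right translations by the subgroup that fixes all basis vectors outside $B$.
A \emph{weighted hypergraph} is a family $w=(w_B)$ of non-negative numbers indexed by the subsets with $|B|\geq2$.
It is a \emph{weighted graph} if $w_B=0$ for $|B|>2$.
The operator
\[
\mathcal L_w=\sum_Bw_B(I-P_B)
\]
is minus the generator of a random walk on $\mathbf G$.
Let $\gap(\mathbf G,w)$ be the bottom of its spectrum on the orthogonal complement of the constants.
For graphs and $\mathbf G=\SO(n)$, this is Kac's walk with a separate rate for each coordinate plane.

The polynomials of degree at most two in the functions $x_i(h)=|h_{1i}|^2$ form an $\mathcal L_w$-invariant space of dimension $\binom{n+1}2$.
Let $\gap_2(\mathbf G,w)$ be the smallest eigenvalue of $\mathcal L_w$ on those of mean zero.
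For $\Ut(n)$ it is the gap of the Kipnis--Marchioro--Presutti process with two particles.

\begin{conjecture}[Alon and Puder \cite{AP26}]\label{conj:AP}
Every weighted hypergraph satisfies $\gap(\Ut(n),w)=\gap_2(\Ut(n),w)$.
\end{conjecture}

Alon and Puder proved this when $w_B$ depends only on $|B|$, and when $w$ is supported on sets with at least $n-1$ elements.
For Kac's walk with equal rates, the gap was found in \cite{Ja01,CCL03,Ma03}.
On general graphs, the earlier work we know treats functions of a single row, that is, energy exchange models on a simplex (see \cite{KS24,KQS25}).
Our concern is the walk on the whole group.

\begin{theorem}\label{thm:graph}
Let $n\geq3$ and let $\mathbf G$ be $\Ut(n)$ or $\SO(n)$.
Every weighted graph satisfies $\gap(\mathbf G,w)=\gap_2(\mathbf G,w)$.
\end{theorem}

Replacing $P_B$ by the average over the permutations of $B$ gives the block shuffle on $\Sn$, whose gap we denote by $\gap(\Sn,w)$.

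\begin{theorem}\label{thm:hyper}
Let $n\geq3$, $n\neq4$, and let $\mathbf G$ be $\Ut(n)$ or $\SO(n)$.
Every weighted hypergraph satisfies
\[
\gap(\mathbf G,w)=\min\{\gap(\Sn,w),\ \gap_2(\mathbf G,w)\}.
\]
\end{theorem}

Caputo has conjectured that the block shuffle has the same gap as the motion of a single label; see \cite{BC24,AKP25} for partial results.
That gap is at least $\gap_2(\mathbf G,w)$.
Hence, for $n\neq4$, Conjecture~\ref{conj:AP} holds for every hypergraph that satisfies Caputo's conjecture.
We do not prove Caputo's conjecture, so Conjecture~\ref{conj:AP} is settled here for graphs but not for all hypergraphs.

\medskip

Section~\ref{sec:prelim} sets up the operators and recalls what we need about $\Sn$.
The estimate of the blocks and the proof of Theorem~\ref{thm:flag} occupy Section~\ref{sec:main}.
Left-invariant metrics are treated in Section~\ref{sec:groups}, and random walks in Section~\ref{sec:walks}.

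\section{Preliminaries}\label{sec:prelim}

We first describe the Laplacian of a flag manifold and bound each of its summands from below.
We then state the theorem of Caputo, Liggett and Richthammer, and describe the action of $\Sn$ on pairs.

\subsection{Spectra of invariant metrics}\label{subsec:metrics}

Put $\beta=\dim_\R\K$ and $F=F_n(\K)$.
A point $hT\in F$ is the $n$-tuple $(\ell_1,\dots,\ell_n)$ of orthogonal lines spanned by the columns of $h$.
We view $L^2(F)$ as the space of right $T$-invariant functions in $L^2(G)$, with respect to the Haar probability measure.
Functions are real-valued unless characters are involved.

For $i<j$ and $\zeta\in\K$, let $X_{ij}^\zeta=\zeta E_{ij}-\bar\zeta E_{ji}$.
The spaces $\{X_{ij}^\zeta:\zeta\in\K\}$ are irreducible and pairwise inequivalent under $T$, and their sum is the tangent space of $F$ at the base point.
Hence each invariant metric is the metric $g_c$ in which the vectors $\sqrt{c_{ij}/(2\beta)}\,X_{ij}^\zeta$ are orthonormal, for some positive weights $c$.
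Here $\zeta$ runs through an orthonormal basis of $\K$ over $\R$.
Regarding the $X_{ij}^\zeta$ as left-invariant vector fields, the Laplacian is (see \cite{MU80})
\begin{equation}\label{eq:laplacian}
\Delta_c=\sum_{i<j}c_{ij}\Delta_{ij},\qquad \Delta_{ij}=-\frac1{2\beta}\sum_\zeta(X_{ij}^\zeta)^2.
\end{equation}

For $B\subset[n]$, let $G_B\subset G$ be the subgroup fixing the basis vectors outside $B$.
Let $P_B$ and $p_B$ be the averages over right translations by $G_B$ and by the permutation matrices in $G_B$, respectively.
Both preserve $L^2(F)$.
They are orthogonal projections with $P_B\leq p_B$, so
\[
Q_B=p_B-P_B
\]
is an orthogonal projection too.
Conjugation by $\sigma\in\Sn$ takes $P_B$ to $P_{\sigma(B)}$.
Moreover, $P_BP_{B'}=P_B$ if $B'\subset B$, and $P_B$ commutes with $P_{B'}$ if $B\cap B'=\emptyset$.
For a pair $e=\{i,j\}$ we write $s_e$ for the transposition, so that $p_e=(I+s_e)/2$.

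By the Peter--Weyl theorem, $L^2(F)$ is the Hilbert sum of its isotypic components under left translation.
These are finite-dimensional and consist of smooth functions.
All the operators above commute with left translations, so they preserve each component.
By a \emph{block} we mean a component other than the constants.

\begin{lemma}\label{lem:rankone}
On every block, $\Delta_e\geq(I-s_e)+4Q_e$ for each pair $e$.
Furthermore, with $x_i(h)=|h_{1i}|^2$,
\[
\Delta_c\sum_i\varphi_ix_i=\sum_i(L_c\varphi)_ix_i\qquad(\varphi\in\R^n).
\]
\end{lemma}

\begin{proof}
Let $e=\{i,j\}$.
Fixing the lines $\ell_k$ with $k\notin e$ fibres $F$ by copies of $\K P^1=S^\beta$.
On each fibre, $\Delta_e$ is $2/\beta$ times the Laplacian of the unit sphere, $s_e$ is the antipodal map, and $P_e$ is the mean.
On spherical harmonics of degree $J$, therefore, $\Delta_e=2J(J+\beta-1)/\beta$.
The operator $(I-s_e)+4Q_e$ equals $0$ for $J=0$, $2$ for odd $J$, and $4$ for even $J\geq2$.
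This proves the inequality, with equality for $J\leq1$.
On a fibre, $x_i+x_j$ and the $x_k$ with $k\notin e$ are constant, while $x_i-x_j$ is a harmonic of degree one.
The second assertion follows.
\end{proof}

\subsection{The symmetric group}\label{subsec:Sn}

For a weighted hypergraph $w$, the element
\[
A=\sum_Bw_B(I-p_B)
\]
of the group algebra acts in every orthogonal representation of $\Sn$.
By definition, $\gap(\Sn,w)$ is the largest number that bounds $A$ from below in all representations without invariant vectors.
On $\R^n$, the operator $I-p_B$ is the orthogonal projection onto the vectors with support in $B$ and sum zero.
We write $\lambda(w)$ for the smallest eig value of $A$ on $\one^\perp\subset\R^n$.
For a graph with $w_e=2c_e$ we have $A=\sum_ec_e(I-s_e)$, which acts on $\R^n$ as $L_c$.

\begin{theorem}[Caputo, Liggett and Richthammer \cite{CLR10}]\label{thm:CLR}
If $w$ is a weighted graph and $w_e=2c_e$, then $\gap(\Sn,w)=\lambda(w)=\lambda(c)$.
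\end{theorem}

Let $n\geq3$ and let $E$ be the set of pairs in $[n]$.
The permutation module $\R^E$ is the orthogonal sum $Y_0\oplus Y_1\oplus Y_2$ of three submodules.
The first consists of the constant vectors.
The second consists of the vectors $y_{ij}=\varphi_i+\varphi_j$ with $\varphi\perp\one$.
The third consists of the vectors with $\sum_{j\neq i}y_{ij}=0$ for every $i$.
Neither $Y_1$ nor $Y_2$ contains a non-zero invariant vector.

Let $\Gamma(a,b,d)$ be the $E\times E$ matrix whose $(e,f)$ entry is $a$, $b$ or $d$ according as $|e\cap f|$ is $2$, $1$ or $0$.
It commutes with $\Sn$, and a direct calculation shows that it acts on $Y_j$ by the scalar $\gamma_j$, where
\begin{equation}\label{eq:gammas}
\begin{aligned}
\gamma_0&=a+2(n-2)b+\tbinom{n-2}2d,\\
\gamma_1&=a+(n-4)b-(n-3)d,\\
\gamma_2&=a-2b+d.
\end{aligned}
\end{equation}
If $n=3$, then $Y_2=0$; in that case we put $d=0$ and ignore $\gamma_2$.
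We abbreviate $\Gamma_\kappa=\Gamma(1,\kappa,0)$ and write $\gamma_j^\kappa$ for its eigenvalues.
They are positive for $0\leq\kappa\leq1/4$.

\section{The smallest Laplace eigenvalue}\label{sec:main}

Subsection~\ref{subsec:blocks} contains the estimate that is uniform over the blocks.
It is formulated for hypergraphs, because Section~\ref{sec:walks} uses it again.
Theorem~\ref{thm:flag} is deduced in Subsection~\ref{subsec:expression}.

\subsection{A lower bound for all blocks}\label{subsec:blocks}

Throughout this subsection $n\geq3$.
Let $Y$ be a random variable with distribution $\operatorname{Beta}(\beta/2,\beta/2)$.
It is distributed as the squared modulus of a coordinate of a uniform unit vector in $\K^2$.
Set
\[
\kappa_\K=\frac12-\mathbb E[Y^2]=\frac{\beta}{4(\beta+1)},
\qquad\text{so that}\qquad
\kappa_\R=\tfrac18,\quad\kappa_\C=\tfrac16,\quad\kappa_\HH=\tfrac15.
\]
We call $\Gamma(a,b,d)$ \emph{$\kappa$-admissible} if it is positive semidefinite and $a>0$, $b\geq\kappa a$, $d\geq0$.

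\begin{lemma}\label{lem:gram}
Let $z\neq0$ be an $\Sn$-invariant element of a block, and let $u_e=Q_ez=(I-P_e)z$ for $e\in E$.
Then the Gram matrix of $(u_e)_{e\in E}$ is $\kappa_\K$-admissible.
\end{lemma}

\begin{proof}
Since $\sigma u_e=u_{\sigma(e)}$, the Gram matrix has the form $\Gamma(a,b,d)$.
If $a=0$, then $z$ is invariant under every $G_e$.
These subgroups generate $G$, so $z$ would be constant.
Thus $a>0$.
For disjoint $e$ and $f$, the projections $I-P_e$ and $I-P_f$ commute.
Their product is then a projection, and $d\geq0$.

It remains to prove $b\geq\kappa a$ for $\kappa=\kappa_\K$.
The numbers $a$ and $b$ are the means over $h\in G$ of the corresponding numbers for the functions $k\mapsto z(hk)$ on $G_{\{1,2,3\}}$.
It is therefore enough to treat an arbitrary smooth $\mathfrak S_3$-invariant function $z$ on $F_3(\K)$.
Subtracting a constant does not affect the $u_e$, so we assume that $z$ has mean zero and $z\neq0$.

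By symmetry, there is a function $\phi$ of mean zero on $\K P^2$ such that $P_{jk}z=\phi(\ell_i)$ whenever $\{i,j,k\}=\{1,2,3\}$.
Let $\mathcal R\phi(\ell)$ be the mean of $\phi$ over the lines orthogonal to $\ell$.
Then $\langle P_ez,P_fz\rangle=\langle\phi,\mathcal R\phi\rangle$ for $e\neq f$.

The space $L^2(\K P^2)$ is a sum of pairwise inequivalent irreducible modules indexed by $k\geq0$.
The $k$-th one contains a polynomial of degree $k$ in $x(\ell)=|\langle\ell,\ell_0\rangle|^2$, where $\ell_0$ is a fixed line \cite[Ch.~V, \S4]{He}.
The equivariant operator $\mathcal R$ is scalar on each module, and $\mathcal Rx^k=\mathbb E[Y^k](1-x)^k$.
Comparing leading coefficients shows that its eigenvalues are $(-1)^k\mathbb E[Y^k]$.
For $k\geq1$ the largest of these is $\mathbb E[Y^2]=\frac12-\kappa$.

Put $m=\|\phi\|^2=\langle z,P_ez\rangle$.
The Cauchy--Schwarz inequality gives
\[
(3m)^2=\Big\langle z,\sum_eP_ez\Big\rangle^2\leq\|z\|^2\big(3m+6(\tfrac12-\kappa)m\big).
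\]
Hence $3m\leq(2-2\kappa)\|z\|^2$, and $3a=3\|z\|^2-3m\geq(1+2\kappa)\|z\|^2$.
A second application gives
\[
(3a)^2=\Big\langle z,\sum_eu_e\Big\rangle^2\leq\|z\|^2(3a+6b).
\]
Thus $3a+6b\geq3a(1+2\kappa)$, that is, $b\geq\kappa a$.
\end{proof}

Now fix a weighted hypergraph $w$ and numbers $\tau>0$ and $0\leq\nu\leq\gap(\Sn,w)$.
We want to bound
\begin{equation}\label{eq:H}
H=A+\tau\sum_Bw_BQ_B
\end{equation}
from below by $\nu$.
For $y\in\R^E$ with components $y^{(j)}\in Y_j$, put $N_j(y)=\langle y^{(j)},(A-\nu)y^{(j)}\rangle$.
By the choice of $\nu$,
\begin{equation}\label{eq:signs}
N_0\leq0,\qquad N_1\geq0,\qquad N_2\geq0.
\end{equation}
Let $\one_B\in\R^E$ be the indicator of the pairs contained in $B$.
For a $0$-admissible matrix $\Gamma$ and $y$ in its image, define
\begin{equation}\label{eq:Phi}
\Phi_\Gamma(y)=\sum_{j:\,\gamma_j>0}\frac{N_j(y)}{\gamma_j}
+\tau\sum_Bw_B\frac{\langle y,\one_B\rangle^2}{\langle\one_B,\Gamma\one_B\rangle}.
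\end{equation}
The denominators in the last sum are at least $a>0$.
We write $\Phi_\Gamma\geq0$ if this form is non-negative on the image of $\Gamma$.
Note that $\Phi_{t\Gamma}=t^{-1}\Phi_\Gamma$ for $t>0$.

\begin{proposition}\label{prop:reduction}
If $\Phi_\Gamma\geq0$ for every $\kappa_\K$-admissible $\Gamma$, then $H\geq\nu$ on every block.
\end{proposition}

\begin{proof}
Let $v$ belong to a block $\mathcal E$, and let $v_0=p_{[n]}v$ be its $\Sn$-invariant part.
If $v_0=0$, then $\langle v,Hv\rangle\geq\langle v,Av\rangle\geq\nu\|v\|^2$.
Assume that $v_0\neq0$.

The operator $\sum_{e\in E}Q_e$ commutes with $\Sn$.
By Lemma~\ref{lem:gram}, it is positive definite on the invariant vectors of $\mathcal E$.
So there is an invariant $z\in\mathcal E$ such that the vectors $u_e=Q_ez$ satisfy
\[
\sum_eu_e=v_0.
\]
Define the equivariant map $U:\R^E\to\mathcal E$ by $U\xi=\sum_e\xi_eu_e$.
Then $\Gamma=U^*U$ is $\kappa_\K$-admissible.
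Put $y=U^*v$.

Write $v=U\xi+v'$ with $v'$ orthogonal to the image of $U$, so that $y=\Gamma\xi$.
This image and its orthogonal complement are submodules, and hence $A$ preserves both.
Since $v_0$ lies in the image, $v'$ has no invariant part.
Therefore $\langle v',(A-\nu)v'\rangle\geq0$, and
\begin{equation}\label{eq:first}
\langle v,(A-\nu)v\rangle\geq\langle\xi,\Gamma(A-\nu)\xi\rangle=\sum_{j:\,\gamma_j>0}\frac{N_j(y)}{\gamma_j}.
\end{equation}

The vector $u_B=U\one_B=\sum_{e\subset B}u_e$ is fixed by the permutations of $B$.
It is annihilated by $P_B$, because $P_B(I-P_e)=0$ for $e\subset B$.
It thus lies in the image of the projection $Q_B$, and
\begin{equation}\label{eq:second}
\langle v,Q_Bv\rangle\geq\frac{\langle v,u_B\rangle^2}{\|u_B\|^2}=\frac{\langle y,\one_B\rangle^2}{\langle\one_B,\Gamma\one_B\rangle}.
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give $\langle v,(H-\nu)v\rangle\geq\Phi_\Gamma(y)\geq0$.
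\end{proof}

The block now enters only through $(a,b,d)$.
The next lemma removes this dependence too.

\begin{lemma}\label{lem:extremal}
Suppose that either $n\neq4$ and $0\leq\kappa\leq1/6$, or $n=4$ and $\kappa=0$.
If $\Phi_{\Gamma_\kappa}\geq0$, then $\Phi_\Gamma\geq0$ for every $\kappa$-admissible $\Gamma$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:domination}
\gamma_j\gamma_0^\kappa\leq\gamma_0\gamma_j^\kappa\qquad(j=1,2).
\end{equation}
This inequality is linear in $\Gamma$, and
\[
\Gamma=a\Gamma_\kappa+(b-\kappa a)\Gamma(0,1,0)+d\,\Gamma(0,0,1)
\]
has non-negative coefficients.
So it suffices to check the last two matrices, using \eqref{eq:gammas}.

For $\Gamma(0,1,0)$, the case $j=1$ reduces to $n-4\leq2(n-2)$.
In the case $j=2$ the left side is negative and the right side is positive.
The matrix $\Gamma(0,0,1)$ occurs only for $n\geq4$.
Here the two sides have these signs for $j=1$, while the case $j=2$ reads
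\[
1+2(n-2)\kappa\leq\tbinom{n-2}2(1-2\kappa).
\]
This holds for $n=4$ and $\kappa=0$.
For $n\geq5$ it is enough to take $\kappa=1/6$, when it becomes $n+1\leq(n-2)(n-3)$, which is true.

Put $t=\gamma_0/\gamma_0^\kappa>0$.
By \eqref{eq:domination}, $\Gamma\leq t\Gamma_\kappa$, with equality on $Y_0$.
In view of \eqref{eq:signs}, replacing $\Gamma$ by $t\Gamma_\kappa$ increases no term of \eqref{eq:Phi}.
Hence $\Phi_\Gamma(y)\geq t^{-1}\Phi_{\Gamma_\kappa}(y)\geq0$.
\end{proof}

Gershgorin's theorem bounds the real spectrum of a matrix with non-positive off-diagonal entries by its smallest row sum.
In the following proof, positive semidefinite matrices take the place of vectors with non-negative entries, and a projection takes the place of $\one$.

\begin{lemma}\label{lem:cone}
Let $w$ be a weighted graph with $w_e=2c_e$, and let $\tau=2$.
If $0\leq\kappa\leq1/4$ and $8\kappa(n-2)\geq n-4$, then $\Phi_{\Gamma_\kappa}\geq0$.
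\end{lemma}

\begin{proof}
Let $C$ be the diagonal matrix $(c_e)_{e\in E}$, and put $M=A+4C\Gamma_\kappa$ on $\R^E$.
Then
\[
\Phi_{\Gamma_\kappa}(\Gamma_\kappa\xi)=\langle\Gamma_\kappa\xi,(M-\nu)\xi\rangle,
\]
and $M$ is self-adjoint for the inner product defined by $\Gamma_\kappa$.
Since $\nu\leq\lambda(c)$, it suffices to show that all eigenvalues of $M$ are at least $\lambda(c)$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\R^n$.
For $e=\{i,j\}$, put $r_e=\varepsilon_i-\varepsilon_j$ and $m_e=\varepsilon_i+\varepsilon_j$.
The map $\xi\mapsto X=\sum_e\xi_er_er_e^t$ identifies $\R^E$ equivariantly with the space of symmetric matrices $X$ such that $X\one=0$.
We have
\[
m_e^tXm_e=\sum_{|f\cap e|=1}\xi_f,\qquad r_e^tXr_e=4\xi_e+m_e^tXm_e,
\]
and therefore
\[
4(\Gamma_\kappa\xi)_e=r_e^tXr_e-(1-4\kappa)\,m_e^tXm_e.
\]
The transposition $s_e$ acts by conjugation with $I-r_er_e^t$, so
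\[
(I-s_e)X=r_er_e^tX+Xr_er_e^t-(r_e^tXr_e)\,r_er_e^t.
\]
Since $L_c=\sum_ec_er_er_e^t$, we obtain
\[
MX=L_cX+XL_c-(1-4\kappa)\sum_ec_e\,(m_e^tXm_e)\,r_er_e^t.
\]
The maps $X\mapsto e^{-tL_c}Xe^{-tL_c}$ and $X\mapsto(1-4\kappa)\sum_ec_e(m_e^tXm_e)r_er_e^t$ preserve positive semidefiniteness.
By the Lie product formula, so does $e^{-tM}$ for $t\geq0$.

Let $\Pi=I-\frac1n\one\one^t$.
As $m_e^t\Pi m_e=2-4/n$, we get
\[
M\Pi=\frac{4+8\kappa(n-2)}{n}\,L_c\geq L_c\geq\lambda(c)\Pi
\]
in the order of symmetric matrices.
It follows that
\[
\frac{d}{dt}\big(e^{t\lambda(c)}e^{-tM}\Pi\big)=-e^{t\lambda(c)}e^{-tM}\big(M\Pi-\lambda(c)\Pi\big)\leq0,
\]
so $e^{-tM}\Pi\leq e^{-t\lambda(c)}\Pi$.
Finally, let $MX=\theta X$ with $X\neq0$, scaled so that $-\Pi\leq X\leq\Pi$.
Applying $e^{-tM}$ gives $\pm e^{-t\theta}X\leq e^{-t\lambda(c)}\Pi$ for all $t\geq0$.
This forces $\theta\geq\lambda(c)$.
\end{proof}

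\subsection{The explicit expression}\label{subsec:expression}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $\varphi\perp\one$ be an eigenvector of $L_c$ with eigenvalue $\lambda(c)$.
By Lemma~\ref{lem:rankone}, $\sum_i\varphi_ix_i$ is a non-constant eigenfunction of $\Delta_c$ with the same eigenvalue.
Thus $\lambda_1\leq\lambda(c)$.

For $n=2$, Lemma~\ref{lem:rankone} gives $\Delta_c\geq2c_{12}=\lambda(c)$ on every block.
Let $n\geq3$, and take $w_e=2c_e$, $\tau=2$ and $\nu=\lambda(c)$.
This value of $\nu$ is allowed by Theorem~\ref{thm:CLR}.
By Lemma~\ref{lem:rankone}, $\Delta_c$ is bounded from below by the operator $H$ of \eqref{eq:H}.

Put $\kappa=1/8$ if $n\neq4$, and $\kappa=0$ if $n=4$.
Lemma~\ref{lem:cone} gives $\Phi_{\Gamma_\kappa}\geq0$.
By Lemma~\ref{lem:extremal}, $\Phi_\Gamma\geq0$ for every $\kappa$-admissible $\Gamma$.
Since $\kappa\leq\kappa_\K$, Proposition~\ref{prop:reduction} applies, and $\Delta_c\geq\lambda(c)$ on every block.
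\end{proof}

\section{Left-invariant metrics}\label{sec:groups}

We split the functions on the group according to the characters of the diagonal subgroup acting on the right.
The trivial character leads back to Theorem~\ref{thm:flag}.
For every other character, all summands of the Laplacian can be minimized by one vector.

Let $D$ be the diagonal subgroup of $\SO(n)$.
Its characters are $\chi_S(t)=\prod_{i\in S}t_{ii}$ for $S\subset[n]$, and $\chi_S$ is trivial exactly when $S=\emptyset$ or $S=[n]$.
Note that $\SO(n)/D=F_n(\R)$.

\begin{proof}[Proof of Theorem~\ref{thm:SO}]
The Laplacian is $\Delta=-\sum_{i<j}c_{ij}X_{ij}^2$.
On $\SO(n)$ it commutes with right translation by $D$.
On $D$-invariant functions it equals $2\Delta_c$, by \eqref{eq:laplacian}.
Its smallest positive eigenvalue there is $2\lambda(c)$.

Suppose that $f$ transforms by a non-trivial $\chi_S$.
If exactly one of $i,j$ belongs to $S$, then $\exp(\pi X_{ij})\in D$ acts on $f$ by $-1$.
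Only odd frequencies of $X_{ij}$ then occur in $f$, so $\|X_{ij}f\|\geq\|f\|$.
Hence
\[
\langle f,\Delta f\rangle\geq\|f\|^2\sum_{i\in S,\,j\notin S}c_{ij}.
\]
In the representation $\bigwedge^{|S|}\R^n$, the vector $\bigwedge_{i\in S}\varepsilon_i$ is an eigenvector of $-X_{ij}^2$.
The eigenvalue is $1$ for the pairs just considered and $0$ for all others.
Its matrix coefficients attain the bound, which proves the formula for $\SO(n)$.

On $\Spin(n)$ we must also consider the functions that are odd under the non-trivial element in the kernel of $\Spin(n)\to\SO(n)$.
This element is $\exp(2\pi X_{ij})$ for every pair.
On odd functions the frequencies of $X_{ij}$ therefore lie in $\frac12+\Z$, and $\Delta\geq\frac14\sum_{i<j}c_{ij}$.
Equality holds in the spin representation, where $X_{ij}^2=-\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SU}]
The space $L^2(\SU(n)/Z)$ is the sum, over $\mu\in\Lambda_Z$, of the spaces of functions that transform by $\mu$ under right translation by $T_0$.
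On such a space the Laplacian is $q(\mu)+\sum_{i<j}c_{ij}\Delta_{ij}$, with $\Delta_{ij}$ as in \eqref{eq:laplacian} for $\K=\C$.
For $\mu=0$, Theorem~\ref{thm:flag} gives the value $\lambda(c)$.

Let $\mu\neq0$, and put $m=|\mu_i-\mu_j|/2$.
Decompose under the copy of $\SU(2)$ attached to $\{i,j\}$.
On a vector of weight $\mu$ in a component of spin $J\geq m$, the operator $\Delta_{ij}$ equals $J(J+1)-m^2\geq m$.
This gives the lower bound in the statement.
In the irreducible representation with extremal weight $\mu$, a vector of that weight has $J=m$ for all pairs at once.
Its matrix coefficients attain the bound.
\end{proof}

\section{Random walks}\label{sec:walks}

In this section $\K=\C$ if $\mathbf G=\Ut(n)$, and $\K=\R$ if $\mathbf G=\SO(n)$.
We put $\kappa=\kappa_\K\leq1/6$.
The functions on $\mathbf G$ that are right-invariant under its diagonal subgroup form $L^2(F)$.
On this space, the operators $P_B$ of the introduction agree with those of Section~\ref{sec:prelim}.
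In the real case this holds because $\Ot(k)$ is the product of $\SO(k)$ and its own diagonal subgroup.
Thus $\mathcal L_w$ restricts to the operator \eqref{eq:H} with $\tau=1$.

The operator $P_B$ replaces $(x_i)_{i\in B}$ by $\sum_{i\in B}x_i$ times a Dirichlet vector with all parameters $\beta/2$, and then takes the expectation.
It therefore does not raise the degree of a polynomial in the $x_i$.
On linear functions it agrees with $p_B$, so
\begin{equation}\label{eq:gap2}
\gap_2(\mathbf G,w)\leq\lambda(w).
\end{equation}

\begin{lemma}\label{lem:sectors}
On the orthogonal complement of $L^2(F)$ in $L^2(\mathbf G)$, one has $\mathcal L_w\geq\lambda(w)$.
\end{lemma}

\begin{proof}
Each $P_B$ commutes with the diagonal subgroup, so we may work with the functions that transform by one non-trivial character.
There is then a set $\emptyset\neq S\subsetneq[n]$ such that $P_B$ vanishes on these functions whenever $B$ meets both $S$ and its complement.
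Indeed, it suffices that the character be non-trivial on some diagonal element of the subgroup defining $P_B$.
For $\chi_S$ in the real case we take $S$ itself.
For a character $\mu$ in the complex case we take $S=\{i\}$ with $\mu_i\neq0$.

It follows that $\mathcal L_w\geq\sum'w_B$, where the sum runs over the sets $B$ meeting both sides.
Let $\varphi\in\R^n$ be the indicator of $S$ minus its mean.
With $k=|B\cap S|$ and $k'=|B\setminus S|$,
\[
\langle\varphi,(I-p_B)\varphi\rangle=\frac{kk'}{k+k'}\leq\frac{|S|(n-|S|)}{n}=|\varphi|^2.
\]
The left side vanishes unless $B$ meets both sides.
Hence $\lambda(w)\leq\sum'w_B$.
\end{proof}

The next lemma shows that the extremal matrix of Lemma~\ref{lem:extremal} is realized by quadratic polynomials.
This is what makes the final bound exact.

\begin{lemma}\label{lem:quadratic}
If $\tau=1$ and $0\leq\nu\leq\min\{\gap(\Sn,w),\gap_2(\mathbf G,w)\}$, then $\Phi_{\Gamma_\kappa}\geq0$.
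\end{lemma}

\begin{proof}
Let $z$ be $\sum_ix_i^2$ minus its mean.
Since $2\mathbb E[Y^2]=1-2\kappa$, for $e=\{i,j\}$ we have
\[
u_e:=Q_ez=x_i^2+x_j^2-(1-2\kappa)(x_i+x_j)^2.
\]
Let $\Gamma(a,b,d)$ be the Gram matrix of these non-zero functions.
If $f$ is disjoint from $e$, then $P_fu_e=u_e$ and $P_fu_f=0$.
Hence $d=0$.
Using $\sum_ix_i=1$ and the fact that each $u_e$ has mean zero, we find
\[
\sum_eu_e=(1+2(n-2)\kappa)\,z.
\]
Take the inner product with $u_e$.
As $\langle u_e,z\rangle=a$, this gives $a+2(n-2)b=(1+2(n-2)\kappa)a$.
The Gram matrix is therefore $a\Gamma_\kappa$.

Consider a polynomial of degree at most two that is symmetric in the variables $(x_i)_{i\in B}$.
It is a multiple of $\sum_{i\in B}x_i^2$ plus a polynomial in $\sum_{i\in B}x_i$ and the remaining variables.
The second summand is fixed by $P_B$.
So $Q_B$ has rank at most one on polynomials of degree at most two, and its image there is spanned by $u_B=\sum_{e\subset B}u_e\neq0$.

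Consequently, for $v=\sum_e\xi_eu_e$ and $y=a\Gamma_\kappa\xi$, equality holds in \eqref{eq:first} and \eqref{eq:second}.
Thus $\Phi_{a\Gamma_\kappa}(y)=\langle v,(\mathcal L_w-\nu)v\rangle$.
This is non-negative because $\nu\leq\gap_2(\mathbf G,w)$.
Since $\Gamma_\kappa$ is invertible, $y$ ranges over all of $\R^E$.
\end{proof}

For the unitary group, the following inequality is due to Alon and Puder \cite{AP26}.

\begin{lemma}\label{lem:regular}
One has $\gap(\mathbf G,w)\leq\gap(\Sn,w)$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sn$, the function $f_\sigma(h)=\det(h)^{-1}\prod_ih_{\sigma(i)i}$ on $G$ is right $T$-invariant.
Evaluation at the permutation matrices shows that these functions are linearly independent.
Their span is the regular representation of $\Sn$ twisted by the sign, which is again the regular representation.
Up to a constant factor, $p_Bf_\sigma$ equals
\[
\det(h)^{-1}\,\det\big(h_{ki}\big)_{k\in\sigma(B),\,i\in B}\ \prod_{i\notin B}h_{\sigma(i)i},
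\]
which is right $G_B$-invariant.
Hence $Q_B=0$ and $\mathcal L_w=A$ on the span.
The non-trivial submodules of the span are orthogonal to the constants, and the lemma follows.
\end{proof}

\begin{remark}\label{rem:contains}
On each fibre $S^\beta$ in the proof of Lemma~\ref{lem:rankone}, the functions $f_\sigma$ involve only harmonics of degree $J\leq1$.
So $\Delta_c$ acts on their span as $\sum_ec_e(I-s_e)$.
Theorem~\ref{thm:flag} thus contains Theorem~\ref{thm:CLR}, on which its proof depends.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\nu=\min\{\gap(\Sn,w),\gap_2(\mathbf G,w)\}$ and $\tau=1$.
Lemma~\ref{lem:regular} and the definition of $\gap_2$ give $\gap(\mathbf G,w)\leq\nu$.

For the converse, Lemmas~\ref{lem:quadratic} and \ref{lem:extremal} verify the hypothesis of Proposition~\ref{prop:reduction}.
Thus $\mathcal L_w\geq\nu$ on every block of $L^2(F)$.
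By Lemma~\ref{lem:sectors} and \eqref{eq:gap2}, the same bound holds on the orthogonal complement of $L^2(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Theorem~\ref{thm:CLR} and \eqref{eq:gap2}, the number $\nu=\gap_2(\mathbf G,w)$ is at most $\gap(\Sn,w)$.
For $n\neq4$ the result is therefore contained in Theorem~\ref{thm:hyper}.

Let $n=4$ and $\tau=1$.
Only the use of Lemma~\ref{lem:extremal} in the previous proof has to be replaced.
Let $\Gamma=\Gamma(a,b,d)$ be $\kappa$-admissible, scaled so that $a=1$, and let $y$ lie in its image.
Write $N_j=N_j(y)$ and $R=\sum_ew_ey_e^2$.
We have $\gamma_0^\kappa=1+4\kappa$, $\gamma_1^\kappa=1$ and $\gamma_2^\kappa=1-2\kappa$.
Lemma~\ref{lem:quadratic}, and Lemma~\ref{lem:cone} applied to $\Gamma_0=I$, give respectively
\begin{equation}\label{eq:two}
\frac{N_0}{\gamma_0^\kappa}+\frac{N_2}{\gamma_2^\kappa}+N_1+R\geq0,
\qquad
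N_0+N_1+N_2+2R\geq0.
\end{equation}
By \eqref{eq:gammas}, $\gamma_0\geq\gamma_0^\kappa+d$, $\gamma_1\leq1$ and $\gamma_2\leq\gamma_2^\kappa+d$.
With \eqref{eq:signs}, this yields
\[
\Phi_\Gamma(y)\geq\frac{N_0}{\gamma_0^\kappa+d}+\frac{N_2}{\gamma_2^\kappa+d}+N_1+R.
\]
After multiplication by $(\gamma_0^\kappa+d)(\gamma_2^\kappa+d)$, the right side becomes
\[
\gamma_0^\kappa\gamma_2^\kappa\Big(\frac{N_0}{\gamma_0^\kappa}+\frac{N_2}{\gamma_2^\kappa}+N_1+R\Big)
+d\,\Big(N_0+N_2+(2+2\kappa+d)(N_1+R)\Big).
\]
Both terms are non-negative by \eqref{eq:two}, since $N_1,R\geq0$.
Hence $\Phi_\Gamma\geq0$, and the proof ends as for Theorem~\ref{thm:hyper}.
\end{proof}

\begin{thebibliography}{KSch22}

\bibitem[AKP25]{AKP25}
{\sc G. Alon, G. Kozma, D. Puder}.
{\it On the Aldous--Caputo spectral gap conjecture for block shuffles}.
Math. Proc. Cambridge Philos. Soc. (2025).

\bibitem[AP26]{AP26}
{\sc G. Alon, D. Puder}.
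{\it Aldous-type spectral gaps in unitary groups}.
Preprint (2026).

\bibitem[BLP22]{BLP22}
{\sc R.G. Bettiol, E.A. Lauret, P. Piccione}.
{\it The first eigenvalue of a homogeneous CROSS}.
J. Geom. Anal. \textbf{32} (2022), article 76.

\bibitem[BC24]{BC24}
{\sc A. Bristiel, P. Caputo}.
{\it Entropy inequalities for random walks and permutations}.
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 54--81.

\bibitem[Ca08]{Ca08}
{\sc P. Caputo}.
{\it On the spectral gap of the Kac walk and other binary collision processes}.
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{4} (2008), 205--222.

\bibitem[CLR10]{CLR10}
{\sc P. Caputo, T.M. Liggett, T. Richthammer}.
{\it Proof of Aldous' spectral gap conjecture}.
J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem[CCL03]{CCL03}
{\sc E.A. Carlen, M.C. Carvalho, M. Loss}.
{\it Determination of the spectral gap for Kac's master equation and related stochastic evolution}.
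Acta Math. \textbf{191} (2003), 1--54.

\bibitem[He]{He}
{\sc S. Helgason}.
Groups and geometric analysis.
Academic Press, Orlando, 1984.

\bibitem[HL26]{HL26}
{\sc J. Henkel, E.A. Lauret}.
{\it Hodge Laplacian on $1$-forms of homogeneous $3$-spheres}.
arXiv:2605.05406 (2026).

\bibitem[Ja01]{Ja01}
{\sc E. Janvresse}.
{\it Spectral gap for Kac's model of Boltzmann equation}.
Ann. Probab. \textbf{29} (2001), 288--304.

\bibitem[KQS25]{KQS25}
{\sc S. Kim, M. Quattropani, F. Sau}.
{\it Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs}.
Preprint (2025).

\bibitem[KS24]{KS24}
{\sc S. Kim, F. Sau}.
{\it Spectral gap of the symmetric inclusion process}.
Ann. Appl. Probab. \textbf{34} (2024), 4899--4920.

\bibitem[KSch22]{KSch22}
{\sc J. Kling, D. Schueth}.
{\it On the Dirac spectrum of homogeneous $3$-spheres}.
J. Geom. Anal. \textbf{32} (2022), article 275.

\bibitem[La19]{La19}
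{\sc E.A. Lauret}.
{\it The smallest Laplace eigenvalue of homogeneous $3$-spheres}.
Bull. Lond. Math. Soc. \textbf{51} (2019), 49--69.

\bibitem[Ma03]{Ma03}
{\sc D.K. Maslen}.
{\it The eigenvalues of Kac's master equation}.
Math. Z. \textbf{243} (2003), 291--331.

\bibitem[MU80]{MU80}
{\sc H. Muto, H. Urakawa}.
{\it On the least positive eigenvalue of Laplacian for compact homogeneous spaces}.
Osaka J. Math. \textbf{17} (1980), 471--484.

\bibitem[PP15]{PP15}
{\sc F. Panelli, F. Podest\`a}.
{\it On the first eigenvalue of invariant K\"ahler metrics}.
Math. Z. \textbf{281} (2015), 471--482.

\end{thebibliography}

\end{document}
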